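\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}_{2\pi}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\title[Bands and gaps for linearized water waves]{Monotone bands and infinitely many gaps for water waves over a periodic bottom}
\author{Claude}
\date{Autonomous unpublished manuscript}

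\begin{document}

\begin{abstract}
We study the Dirichlet-Neumann operator of the two-dimensional linearized water wave problem over a periodic Lipschitz bottom of arbitrary amplitude. We prove that its band functions are strictly monotone on half of the Brillouin zone, that its bands never overlap, and that its whole spectrum is absolutely continuous of multiplicity two. This settles a conjecture of Craig, Gazeau, Lacave and Sulem. We then show that every non-constant profile opens infinitely many gaps, for all amplitudes outside a countable set, which answers a question of Lacave, M\'enard and Sulem. Exceptional amplitudes do occur: every small non-negative sequence with sufficient exponential decay is the sequence of gap lengths of an analytic bottom.
\end{abstract}

\maketitle

\section{Introduction}

A periodic seabed prevents surface waves of certain frequencies from propagating. In the linear theory, these frequencies correspond to the gaps in the spectrum of the Dirichlet-Neumann operator of the fluid domain. The natural point of comparison is Hill's operator \cite{RS78,K16}, whose band functions are monotone, whose bands do not overlap, and whose gaps are bounded by periodic or antiperiodic eigenvalues. These properties come from the fact that a second-order differential equation has a two-dimensional space of solutions. The Dirichlet-Neumann operator is nonlocal and has infinitely many evanescent modes at each frequency, so this argument does not apply to it directly.

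The known results on gaps are asymptotic or numerical. Yu and Howard \cite{YH12} computed Bloch waves by means of a conformal map. For bottoms of small amplitude, Chiad\`o Piat, Nazarov and Ruotsalainen \cite{CNR13}, Craig, Gazeau, Lacave and Sulem \cite{CGLS18}, and Lacave, M\'enard and Sulem \cite{LMS24} found conditions under which a given gap opens. Gaps have also been obtained for channels with thin parts; see \cite{NT20} and the references there. Two questions were left unanswered. In \cite[Section~1]{CGLS18}, the authors conjecture that the bands do not overlap for general large bottoms, and note that the gap edges are not known to be periodic or antiperiodic eigenvalues. In \cite{LMS24}, the allowed amplitude depends on the gap under study, and the existence of infinitely many gaps is stated as an open problem. The present paper answers both questions.

\subsection{Setting of the problem}

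We say that $b:\R\to\R$ is an \emph{admissible bottom} if it is $2\pi$-periodic and Lipschitz, with $\max b<1$. We assume nothing else on its size, slope or mean. The fluid domain and its extreme depths are
\[
\Omega=\{(x,z)\in\R^2\ ;\ -1+b(x)<z<0\},\qquad d_-=1-\max b,\qquad d_+=1-\min b .
\]
The Dirichlet-Neumann operator is $G[b]\xi=\partial_z\Phi_{\vert z=0}$, where
\begin{equation}\label{def-G}
\Delta\Phi=0\ \text{ in }\Omega,\qquad \Phi_{\vert z=0}=\xi,\qquad \partial_n\Phi_{\vert z=-1+b}=0 .
\end{equation}
With gravity set to $1$, the surface elevation of a linear wave solves $\partial_t^2\eta+G[b]\eta=0$. The spectrum of $G[b]$ in $L^2(\R)$ is thus the set of squared frequencies that propagate.

A function is $\theta$-periodic if $\xi(x+2\pi)=e^{2\pi i\theta}\xi(x)$. We write $G_\theta[b]$ for the operator defined by \eqref{def-G} on $\theta$-periodic functions, and
\[
\lambda_0(\theta)\leq\lambda_1(\theta)\leq\cdots
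\]
for its eigenvalues. They are $1$-periodic in $\theta$, and even by complex conjugation, so it is enough to consider $\theta\in[0,\frac12]$. Over a flat bottom of depth $h$ they are equal to $\kappa_h(k_p(\theta))$, where
\[
\kappa_h(k)=k\tanh(hk),\qquad k_{2m}(\theta)=m+\theta,\qquad k_{2m+1}(\theta)=m+1-\theta .
\]
Set $\theta_n=0$ for $n$ even and $\theta_n=\frac12$ for $n$ odd, so that $k_{n-1}(\theta_n)=k_n(\theta_n)=n/2$. We define
\begin{equation}\label{def-gamma}
\gamma_n(b)=\lambda_n(\theta_n)-\lambda_{n-1}(\theta_n),\qquad n\geq1 .
\end{equation}

\subsection{Main results}

For $b\in C^2$ and $\epsilon$ small, \cite[Theorem~1.1]{LMS24} states that $\sigma(G[\epsilon b])$ is a union of bands, that the $p$-th band moves by at most $C_{b,p}\epsilon$ when $\epsilon<\epsilon_1(b,p)$, and that the spectrum is absolutely continuous in $[0,M]$ when $\epsilon<\epsilon_M$. Our first theorem removes the restrictions on the amplitude and on the frequency, and shows that the bands are arranged as for Hill's operator.

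\begin{theorem}[Structure of the spectrum]\label{thm-structure}
Let $b$ be an admissible bottom.
\begin{enumerate}[(i)]
\item Each $\lambda_p$ is continuous on $[0,\frac12]$ and analytic on $(0,\frac12)$, and
\[
(-1)^p\lambda_p'(\theta)>0\qquad\text{for }0<\theta<\tfrac12 .
\]
The spectrum is a union of bands with disjoint interiors,
\[
\sigma(G[b])=\bigcup_{p=0}^\infty\big[\lambda_p(\theta_p),\lambda_p(\theta_{p+1})\big].
\]
The $n$-th gap is $(\lambda_{n-1}(\theta_n),\lambda_n(\theta_n))$ and has length $\gamma_n(b)$. If it is open, that is if $\gamma_n(b)>0$, then $\lambda_{n-1}''(\theta_n)<0<\lambda_n''(\theta_n)$.
\item For all $p\geq0$, $\theta\in[0,\frac12]$ and $n\geq1$,
\[
\kappa_{d_-}(k_p(\theta))\leq\lambda_p(\theta)\leq\kappa_{d_+}(k_p(\theta)),\qquad \gamma_n(b)\leq ne^{-nd_-}.
\]
\item The whole spectrum is purely absolutely continuous, of multiplicity two. More precisely, $G[b]$ is unitarily equivalent to multiplication by $\lambda$ on $L^2(\sigma(G[b]),\mathrm d\lambda;\C^2)$.
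\end{enumerate}
\end{theorem}

The main point is (i), which contains the conjecture of \cite{CGLS18}. Part (ii) is a simple comparison of domains. Applied to $\epsilon b$, it makes the estimate of \cite{LMS24} uniform in $p$. Concerning (iii), an eigenfunction of $G[b]$ is a zero mode of a Robin Laplacian in $\Omega$, so the absence of eigenvalues is also within reach of the theorems of Suslina and Shterenberg on periodic waveguides \cite{SS03,S05}. Those theorems do not address multiplicity or monotonicity, and we do not use them.

We turn to the number of open gaps. Let $\widehat b_n=\frac1{2\pi}\int_0^{2\pi}b(x)e^{-inx}\dd x$.

\begin{theorem}[Infinitely many gaps]\label{thm-infinite}
Let $b$ be a non-constant $2\pi$-periodic Lipschitz function, and let $I_b$ be the open interval of all $\epsilon\in\R$ for which $\epsilon b$ is admissible. There is a countable set $E_b$ such that $\sigma(G[\epsilon b])$ has infinitely many open gaps for every $\epsilon\in I_b\setminus E_b$. More precisely, for these $\epsilon$, the $n$-th gap is open in each of the following cases:
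\begin{enumerate}[(i)]
\item $\widehat b_n\neq0$;
\item $b$ is a trigonometric polynomial of degree $N$, and $n$ is an odd multiple of $N$.
\end{enumerate}
\end{theorem}

For instance, all the odd gaps of $\epsilon\cos x$ are open, for all but countably many $\epsilon\in(-1,1)$. If the profile has a non-analytic crest, no small amplitude has to be excluded.

\begin{theorem}[Bottoms with a non-analytic crest]\label{thm-crest}
Let $b\in C^3(\T)$. Assume that $b$ attains its maximum at a point $x_0$ and is not real-analytic in any neighborhood of $x_0$. There is $\epsilon_0(b)>0$ such that $\sigma(G[\epsilon b])$ has infinitely many open gaps for every $\epsilon\in(0,\epsilon_0)$.
\end{theorem}

This applies to any smooth non-constant profile that is equal to its maximum on an interval. Our last result says that the gap lengths can be chosen independently of one another.

\begin{theorem}[Gaps of prescribed length]\label{thm-inverse}
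For every $s>1$ there is $\delta_s>0$ with the following property. If $(\Gamma_n)_{n\geq1}$ is a non-negative sequence with $\Gamma:=\sum_{n\geq1}e^{sn}\Gamma_n\leq\delta_s$, then there is a real-analytic admissible bottom $b$ such that $\|b\|_{L^\infty}\leq10\,\Gamma$ and
\[
\gamma_n(b)=\Gamma_n\qquad\text{for all }n\geq1 .
\]
\end{theorem}

In particular, every set of positive integers is the set of open gaps of some bottom. Some non-flat bottoms therefore have only finitely many gaps, and $E_b$ cannot be replaced by $\{0\}$ in Theorem~\ref{thm-infinite}. The range of $s$ is sharp up to the endpoint. Indeed, for $s<1$, a sequence with $0<10\,\Gamma<1-s$ and a single non-zero term of large index would contradict Theorem~\ref{thm-structure}(ii).

The key to Theorem~\ref{thm-structure} is that a combination of Bloch waves of a given frequency is determined by its value and its slope at one point of the surface. We prove this in the conformal variables used in \cite{YH12}, through an identity of Rellich type. Such identities are classical in the uniqueness theory of water waves \cite{KMV02}; the multiplier used here is holomorphic and has a pole on the surface. To pass from there to the band functions, we count polynomially growing solutions, as in the Liouville theorems of Kuchment and Pinchover \cite{KP07}. Theorem~\ref{thm-infinite} uses analyticity in the amplitude, in the spirit of Simon's genericity theorem for Hill's equation \cite{S76}, and an integral relation of the kind introduced by Ablowitz, Fokas and Musslimani \cite{AFM06}. Theorems~\ref{thm-crest} and~\ref{thm-inverse} also have counterparts for Hill's operator \cite{GT84,KM01,P11}. We borrow the Lyapunov-Schmidt reduction of Kappeler and Mityagin \cite{KM01}, as well as the adapted Fourier coefficients and the modification of weights of P\"oschel \cite{P11}. What makes these tools usable here is a bound on the matrix of $G_\theta[b]$ with no loss in the width of analyticity (Lemma~\ref{lem-matrix}).

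Section~\ref{sec:2} gives the conformal representation of $G[b]$ and its Bloch-Floquet decomposition. Theorem~\ref{thm-structure} is proved in Section~\ref{sec:3}, Theorem~\ref{thm-infinite} in Section~\ref{sec:4}, and Theorems~\ref{thm-crest} and~\ref{thm-inverse} in Section~\ref{sec:5}. Two computations are postponed to the appendices.

Throughout, $\T=\R/2\pi\Z$, $D$ is $-i$ times the horizontal derivative, and
\[
T_h=\kappa_h(D),\qquad S_h=\{w\in\C\ ;\ -h<\Im w<0\}.
\]
We identify $(x,z)$ with $x+iz$. The spaces $L^2_\theta$ and $H^s_\theta$ consist of $\theta$-periodic functions, with norms taken over one period. For $F\in L^2_\theta$ we write $F=\sum_{j\in\theta+\Z}\widehat F(j)e^{ijx}$.

\section{The conformal representation of the Dirichlet-Neumann operator}\label{sec:2}

\subsection{Basic properties of the Dirichlet-Neumann operator}

Problem \eqref{def-G} is understood in the variational sense. Thus $G[b]$ is the self-adjoint operator associated with the quadratic form
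\[
q(\xi)=\inf\Big\{\int_\Omega|\nabla\Phi|^2\ ;\ \Phi\in H^1_{\rm loc}(\Omega),\ \nabla\Phi\in L^2(\Omega),\ \Phi_{\vert z=0}=\xi\Big\},\qquad\xi\in H^{1/2}(\R).
\]
The form $q_\theta$ of $G_\theta[b]$ is defined in the same way, with $\theta$-periodic functions and integrals over one period. When $\Omega=S_h$, these are the forms of $T_h$. Since $S_{d_-}\subset\Omega\subset S_{d_+}$, restricting test functions gives
\begin{equation}\label{comparison}
(T_{d_-}\xi,\xi)\leq q_\theta(\xi)\leq(T_{d_+}\xi,\xi),
\end{equation}
and likewise for $q$. Hence the forms are closed, and $G_\theta[b]$ has compact resolvent.

\subsection{The conformal map}

\begin{lemma}\label{lem-conformal}
There exist $h>0$ and a conformal map $g:\Omega\to S_h$ such that $g(\cdot+2\pi)=g+2\pi$. It extends to a homeomorphism of the closures, sending the surface onto $\R$ and the bottom onto $\R-ih$, and $g(x)-x$ has mean zero on $\R$. By reflection, $g$ is holomorphic in $\{|z|<1-b(x)\}$, and $\Re g'>0$ in this domain.
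\end{lemma}

\begin{proof}
The function $e^{-i(x+iz)}$ maps $\Omega/2\pi\Z$ onto a ring domain bounded by the unit circle and by a Jordan curve inside it. This domain is conformally equivalent to an annulus $\{e^{-h}<|\cdot|<1\}$, through a map that extends to a homeomorphism of the closures and preserves the unit circle with its orientation. We lift this map, add a real constant to adjust the mean, and apply the Schwarz reflection principle.

Let $v=\Im g$ and $0<t<d_-$. The function $v(x,z+t)-v(x,z)$ is periodic and harmonic in $\{-1+b(x)<z<-t\}$. It is non-negative on the boundary, because $-h\leq v\leq0$, with $v=-h$ on the bottom and $v=0$ on the surface. By the maximum principle it is non-negative everywhere. Hence $\Re g'=\partial_zv\geq0$ in $\Omega$, and by reflection in the doubled domain. This harmonic function is not identically zero, so it is positive.
\end{proof}

Let $f=g^{-1}$ and $\rho=f'$. Since $\rho=1/(g'\circ f)$, the lemma shows that
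\begin{equation}\label{hyp-rho}
\rho\text{ is holomorphic and $2\pi$-periodic in }\{|\Im w|<h\},\quad\rho(\R)\subset\R,\quad\Re\rho>0 .
\end{equation}
We write $w=y+i\zeta$. The map $\xi\mapsto\xi\circ f$ is unitary from $L^2(\mathrm dx)$ to $L^2(\rho\dd y)$ and preserves $\theta$-periodicity. Because the Dirichlet integral is conformally invariant, it transforms $q$ and $q_\theta$ into the forms of $T_h$. Therefore $G[b]$ is unitarily equivalent to $\rho^{-1}T_h$, its domain is $H^1(\R)$, and
\begin{equation}\label{conformal-G}
G[b]\xi=g'\cdot\big(T_h(\xi\circ g^{-1})\big)\circ g .
\end{equation}
The same formula holds for $G_\theta[b]$ on $H^1_\theta$.

\subsection{Bloch-Floquet decomposition}\label{sec:Bloch}

The Bloch-Floquet transform \cite[Section~XIII.16]{RS78} commutes with multiplication by $\rho$. It decomposes $\rho^{-1}T_h$ into the direct integral, over $\theta\in(-\frac12,\frac12]$, of the operators
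\[
A(\theta)=\rho^{-1}\kappa_h(D+\theta)\quad\text{on }L^2(\T,\rho\dd y),\quad\text{with domain }H^1(\T).
\]
Each $A(\theta)$ is unitarily equivalent to $G_\theta[b]$, and its kernel is trivial unless $\theta\in\Z$. Since $\kappa_h'$ is bounded, the min-max principle shows that the $\lambda_p$ are Lipschitz.

The map $\theta\mapsto A(\theta)\in\mathcal L(H^{s+1},H^s)$ is holomorphic for $|\Im\theta|<\pi/(2h)$. We thus have a self-adjoint holomorphic family with fixed domain and compact resolvent. By \cite[Chapter~VII, Theorem~3.9]{Kato}, there are real-analytic functions $\mu_m(\theta)$ and $v_m(\theta)$, for $m\in\N$ and $\theta\in(-1,1)$, such that $(v_m(\theta))_m$ is an orthonormal basis and
\[
A(\theta)v_m(\theta)=\mu_m(\theta)v_m(\theta).
\]
Iterating $v_m=(1+\mu_m)(1+A(\theta))^{-1}v_m$, we see that $v_m$ is analytic with values in every $H^s(\T)$. In these bases, $G[b]$ becomes the direct sum of the operators of multiplication by $\mu_m$ on $L^2(-\frac12,\frac12)$.

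\section{General properties of the spectrum of $G[b]$}\label{sec:3}

The two propositions of this section hold for any function $\rho$ satisfying \eqref{hyp-rho}.

\subsection{Uniqueness from the data at one point}

Let $\mathcal F$ be the linear span of the functions $y^re^{i\theta y}v(y)$, with $r\in\N$, $\theta\in\R$ and $v\in C^\infty(\T)$. For $u\in\mathcal F$, define
\[
U(\cdot,\zeta)=\frac{\cosh((\zeta+h)D)}{\cosh(hD)}\,u,\qquad-h\leq\zeta\leq0 .
\]
Explicitly, if $u=y^re^{i\theta y}v$, then
\[
U(y,\zeta)=(-i\partial_\theta)^r\sum_{n\in\Z}\widehat v(n)\,e^{i(n+\theta)y}\,\frac{\cosh((n+\theta)(\zeta+h))}{\cosh((n+\theta)h)} .
\]
Hence $U$ is harmonic in $S_h$ and smooth up to the boundary, and its gradient grows at most polynomially. It is real when $u$ is real, and it satisfies $\partial_\zeta U=0$ on $\{\zeta=-h\}$ and $\partial_\zeta U=T_hu$ on $\{\zeta=0\}$. We set
\[
\mathcal N(\lambda)=\{u\in\mathcal F\ ;\ T_hu=\lambda\rho u\}.
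\]

\begin{proposition}\label{prop-unique}
Let $\lambda>0$. If $u\in\mathcal N(\lambda)$ and $u(0)=u'(0)=0$, then $u=0$. Consequently, $\dim\mathcal N(\lambda)\leq2$.
\end{proposition}

\begin{proof}
The space $\mathcal N(\lambda)$ is stable under complex conjugation, so we may assume that $u$ is real. The function $H=\partial_yU-i\partial_\zeta U$ is holomorphic in $S_h$ and real on $\R-ih$. On $\R$ we have
\[
H=u'-i\lambda\rho u ,
\]
and in particular $H(0)=0$. We use the multiplier
\[
X(w)=-\frac1{\sinh(\pi w/2h)} .
\]
Its only pole in $\overline{S_h}$ is a simple pole at $0$. For real $y\neq0$,
\begin{equation}\label{prop-X}
X(y)\in\R,\qquad X'(y)>0,\qquad X(y-ih)=\frac{-i}{\cosh(\pi y/2h)} .
\end{equation}
The product $XH^2$ is continuous on $\overline{S_h}$ and decays exponentially as $|y|\to\infty$.

As $1/\rho$ may be singular on $\R-ih$, we replace it by its Fej\'er means
\[
\sigma_N(w)=\frac1{2\pi}\int_0^{2\pi}\frac{K_N(t)}{\rho(w-t)}\dd t,\qquad|\Im w|<h,
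\]
where $K_N\geq0$ is the Fej\'er kernel. Each $\sigma_N$ is a trigonometric polynomial in $w$, and $\sigma_N\to1/\rho$ uniformly on $\R$. By \eqref{hyp-rho} we have $\Re\sigma_N>0$ for $|\Im w|<h$, hence $\Re\sigma_N\geq0$ on $\R-ih$. Cauchy's theorem in $S_h$ and \eqref{prop-X} give
\[
\Im\int_\R\sigma_NXH^2\dd y=-\int_\R\frac{\Re\sigma_N(y-ih)\,H(y-ih)^2}{\cosh(\pi y/2h)}\dd y\leq0 .
\]
On $\R$ we have $\Im(H^2/\rho)=-2\lambda uu'$. Letting $N\to\infty$ and integrating by parts, we obtain
\[
0\geq-\lambda\int_\R X\,(u^2)'\dd y=\lambda\int_\R X'\,u^2\dd y .
\]
There is no boundary term at $y=0$, since $Xu^2=\mathcal O(|y|^3)$. As $\lambda>0$ and $X'>0$, we conclude that $u=0$.
\end{proof}

\subsection{Counting the Bloch waves}

We denote by $\operatorname{ord}_{\theta}(\mu_m-\lambda)\in\N\cup\{\infty\}$ the order of vanishing of $\mu_m-\lambda$ at $\theta$.

\begin{proposition}\label{prop-count}
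For every $\lambda>0$,
\begin{equation}\label{count}
\sum_{m\in\N}\ \sum_{\theta\in(-\frac12,\frac12]}\operatorname{ord}_\theta(\mu_m-\lambda)\leq2 .
\end{equation}
\end{proposition}

\begin{proof}
The function $u_m(\theta)=e^{i\theta y}v_m(\theta)$ satisfies
\[
(T_h-\lambda\rho)u_m(\theta)=(\mu_m(\theta)-\lambda)\rho\,u_m(\theta).
\]
Differentiating in $\theta$, we find that $\partial_\theta^ru_m(\theta)\in\mathcal N(\lambda)$ for $0\leq r<\operatorname{ord}_\theta(\mu_m-\lambda)$. By Proposition~\ref{prop-unique}, it suffices to show that all these functions are linearly independent.

Different values of $\theta\in(-\frac12,\frac12]$ correspond to different generalized eigenspaces of the translation by $2\pi$, so we may fix $\theta$. Then $e^{-i\theta y}\partial_\theta^ru_m(\theta)$ is a polynomial in $y$ with periodic coefficients, whose leading term is $(iy)^rv_m(\theta)$. In a non-trivial linear relation, the highest power of $y$ would give a relation between the orthonormal functions $v_m(\theta)$, which is impossible.
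\end{proof}

\subsection{Proof of Theorem~\ref{thm-structure}}

Let $\theta_*\in(0,\frac12)$ and $\lambda=\lambda_p(\theta_*)$, so that $\lambda>0$. Both $\theta_*$ and $-\theta_*$ contribute at least $1$ to the sum \eqref{count}. Each of them therefore contributes exactly $1$, and there is no other contribution. It follows that $\lambda$ is a simple eigenvalue of $A(\theta_*)$, that $\lambda_p$ coincides near $\theta_*$ with one of the $\mu_m$, and that $\lambda_p'(\theta_*)\neq0$. It also follows that $\lambda$ is not an eigenvalue of $A(\theta)$ for any other $\theta\in[0,\frac12]$. Thus each $\lambda_p$ is strictly monotone on $[0,\frac12]$, and the open intervals $\lambda_p((0,\frac12))$ are pairwise disjoint. They are arranged in increasing order, like the numbers $\lambda_p(\frac14)$.

To find the direction of monotonicity, observe that $\rho_t=1-t+t\rho$ satisfies \eqref{hyp-rho} for every $t\in[0,1]$. The above argument applies to $\rho_t^{-1}T_h$, so the corresponding difference $\lambda_p(\frac12)-\lambda_p(0)$ never vanishes. This difference is continuous in $t$ by the min-max principle, and it has the sign of $(-1)^p$ at $t=0$. Hence $(-1)^p\lambda_p'>0$ on $(0,\frac12)$, and the range of $\lambda_p$ is $[\lambda_p(\theta_p),\lambda_p(\theta_{p+1})]$.

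Since the bands have positive length and do not overlap,
\begin{equation}\label{isolated}
\lambda_p(\theta_n)\notin[\lambda_{n-1}(\theta_n),\lambda_n(\theta_n)]\qquad\text{for }p\notin\{n-1,n\}.
\end{equation}
If $\gamma_n(b)>0$, the positive eigenvalues $\lambda_{n-1}(\theta_n)$ and $\lambda_n(\theta_n)$ are therefore simple. The functions $\lambda_{n-1}$ and $\lambda_n$ are then analytic near $\theta_n$ and even about this point, so their first derivatives vanish there. By \eqref{count}, their second derivatives do not vanish. The signs are given by monotonicity.

On each of the intervals $(-\frac12,0)$ and $(0,\frac12)$, all the eigenvalues are simple, so the $\mu_m$ are a fixed permutation of the $\lambda_p$. By Section~\ref{sec:Bloch} and evenness, $G[b]$ is unitarily equivalent to the direct sum of the multiplications by $\lambda_p$ on $L^2((0,\frac12);\C^2)$. Now $\lambda_p$ is a diffeomorphism from $(0,\frac12)$ onto the interior of the $p$-th band, and the bands tend to infinity. The change of variable $\lambda=\lambda_p(\theta)$ gives (iii), and also the formula for $\sigma(G[b])$, which completes (i).

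The first part of (ii) follows from \eqref{comparison} and the min-max principle. It implies $\gamma_n(b)\leq\frac n2\big(1-\tanh(\frac{nd_-}2)\big)\leq ne^{-nd_-}$. \qed

\section{Opening of infinitely many gaps}\label{sec:4}

In this section $b$ is as in Theorem~\ref{thm-infinite}. We fix $n\geq1$ and set $k=n/2$ and $\theta=\theta_n$, so that $\theta+\Z=k+\Z$.

\subsection{Analyticity with respect to the amplitude}

If $\xi$ is an eigenfunction of $G_\theta[\epsilon b]$ and $\Phi$ is its harmonic extension, we call $F(x)=\Phi(x,-1+\epsilon b(x))$ its \emph{bottom trace}.

\begin{lemma}\label{lem-analytic}
The function $\epsilon\mapsto\gamma_n(\epsilon b)^2$ is real-analytic on $I_b$. If it vanishes identically, then for $\epsilon$ near $0$ the operator $G_\theta[\epsilon b]$ has an eigenfunction whose eigenvalue $\lambda(\epsilon)$ and bottom trace $F^\epsilon\in L^2_\theta$ are analytic in $\epsilon$, with
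\begin{equation}\label{normalization}
\lambda(0)=\kappa_1(k),\qquad F^0=e^{-ikx},\qquad\widehat{F^\epsilon}(k)=0 .
\end{equation}
\end{lemma}

\begin{proof}
We straighten the domain as in \cite[Section~3.2]{LMS24}. Let $d=1-\epsilon b$ and $\Psi(x,t)=\Phi(x,td(x))$ for $-1<t<0$. The sum of the Dirichlet integral of $\Phi$ over one period and of the squared norm of its surface trace is
\[
\int_0^{2\pi}\!\!\int_{-1}^0\Big(\Big|\partial_x\Psi-\frac{td'}d\partial_t\Psi\Big|^2+\frac{|\partial_t\Psi|^2}{d^2}\Big)d(x)\dd t\dd x+\int_0^{2\pi}|\Psi(x,0)|^2\dd x .
\]
This form is coercive on the fixed space $H^1_\theta(S_1)$, and its coefficients are analytic in $\epsilon\in I_b$ with values in $L^\infty$. Let $\mathcal K_\epsilon\xi\in H^1_\theta(S_1)$ be the solution of the associated variational problem with source $\xi\in L^2_\theta$ on $\{t=0\}$. Then $\mathcal K_\epsilon$ is analytic in $\epsilon$, and so is its trace on $\{t=0\}$, which is $R_\epsilon=(1+G_\theta[\epsilon b])^{-1}$.

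Let $\tau_p=(1+\lambda_p(\theta))^{-1}$ be the eigenvalues of $R_\epsilon$. By \eqref{isolated}, the pair $\tau_{n-1},\tau_n$ is separated from the rest of the spectrum for \emph{every} $\epsilon\in I_b$. The corresponding Riesz projector $\Pi_\epsilon$, of rank two, is thus analytic on $I_b$. Taking the traces of $R_\epsilon\Pi_\epsilon$ and $R_\epsilon^2\Pi_\epsilon$, we see that $\tau_{n-1}+\tau_n$ and $\tau_{n-1}\tau_n$ are analytic. Hence so is
\[
\gamma_n(\epsilon b)^2=\frac{(\tau_{n-1}-\tau_n)^2}{(\tau_{n-1}\tau_n)^2}.
\]
If this function is zero, the double eigenvalue $\lambda(\epsilon)$ is analytic, and $\Pi_\epsilon e^{\pm ikx}$ are eigenfunctions for small $\epsilon$. Their straightened harmonic extensions are $(1+\lambda(\epsilon))\mathcal K_\epsilon\Pi_\epsilon e^{\pm ikx}$. Their bottom traces are therefore analytic, and equal to $e^{\pm ikx}/\cosh k$ at $\epsilon=0$. A linear combination with analytic coefficients satisfies \eqref{normalization}.
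\end{proof}

We shall reach a contradiction by expanding the following relation, which is proved in Appendix~\ref{app-A}. Let
\[
Y_j(\lambda,z)=\lambda\cosh(jz)+j\sinh(jz).
\]

\begin{lemma}\label{lem-global}
If $F$ is the bottom trace of an eigenfunction of $G_\theta[\epsilon b]$ with eigenvalue $\lambda$, then
\begin{equation}\label{global}
\int_0^{2\pi}F(x)\,\partial_x\Big[e^{-ijx}\,Y_j\big(\lambda,-1+\epsilon b(x)\big)\Big]\dd x=0\qquad\text{for all }j\in\theta+\Z .
\end{equation}
\end{lemma}

\subsection{Gaps that do not stay closed}

\begin{proposition}\label{prop-nonzero}
In both cases (i) and (ii) of Theorem~\ref{thm-infinite}, the function $\epsilon\mapsto\gamma_n(\epsilon b)$ is not identically zero.
\end{proposition}

\begin{proof}
Assume that it is, and insert in \eqref{global} the functions $\lambda(\epsilon)$ and $F^\epsilon$ of Lemma~\ref{lem-analytic}.

\emph{Case (i).} We have $Y_k(\lambda(0),-1)=0$ and $\partial_zY_k(\lambda(0),-1)=k^2/\cosh k$. Hence, in the Lipschitz norm,
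\[
Y_k(\lambda(\epsilon),-1+\epsilon b)=\epsilon\Big(\lambda'(0)\cosh k+\frac{k^2}{\cosh k}\,b\Big)+\mathcal O(\epsilon^2).
\]
The term of order $\epsilon$ in \eqref{global}, for $j=k$, is thus $2\pi ik^3\widehat b_n/\cosh k$. This contradicts $\widehat b_n\neq0$.

\emph{Case (ii).} Write $n=mN$ with $m$ odd, and expand
\[
F^\epsilon=\sum_{r\geq0}\epsilon^rF_r,\qquad Y_j(\lambda(\epsilon),-1+\epsilon b(x))=\sum_{r\geq0}\epsilon^ry_{j,r}(x).
\]
Each $y_{j,r}$ is a trigonometric polynomial of degree at most $rN$. The terms of $y_{j,r}$ that involve a derivative of $\lambda(\epsilon)$ have degree at most $(r-1)N$, so
\begin{equation}\label{top}
\widehat{y_{j,r}}(rN)=\frac{(\widehat b_N)^r}{r!}\,\partial_z^rY_j(\kappa_1(k),-1).
\end{equation}
The constant $y_{j,0}=(\kappa_1(k)-\kappa_1(j))\cosh j$ vanishes only for $j=\pm k$. At order $\epsilon^r$, relation \eqref{global} reads
\begin{equation}\label{order-r}
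\sum_{s=0}^r\ \sum_{l\in k+\Z}l\,\widehat{F_s}(l)\;\widehat{y_{j,r-s}}(j-l)=0 .
\end{equation}

Let $j_r=-k+rN$. We claim that $j\widehat{F_r}(j)=0$ for all $j>j_r$. This is true for $r=0$. Suppose that it holds at all orders less than $r$, and let $j>j_r$. The terms with $s<r$ in \eqref{order-r} then vanish, which leaves $j\widehat{F_r}(j)\,y_{j,0}=0$. This proves the claim for $j\neq k$, and for $j=k$ it is part of \eqref{normalization}.

Now take $j=j_r$ in \eqref{order-r}. For each $s$, only $l=j_s$ contributes. By \eqref{top}, the numbers $w_s=j_s\widehat{F_s}(j_s)(\widehat b_N)^{-s}$ satisfy
\[
\sum_{s=0}^r\frac{\partial_z^{r-s}Y_{j_r}(\kappa_1(k),-1)}{(r-s)!}\,w_s=0,\qquad r=1,\dots,m .
\]
The coefficient of $w_m$ is zero because $j_m=k$, and $w_0=-k\neq0$. For a real parameter $h$, define the $m\times m$ matrix
\[
\mathsf Y(h)=\Big(\cosh(kh)\,\frac{\partial_z^{r-s}Y_{j_r}(\kappa_h(k),-h)}{(r-s)!}\Big)_{1\leq r\leq m,\ 0\leq s\leq m-1},
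\]
where the entries with $s>r$ are zero. We have just shown that $\det\mathsf Y(1)=0$.

Since $k$ and the $j_r$ belong to $\frac12\Z$, the function $\det\mathsf Y(h)$ is a Laurent polynomial in $e^{h/2}$ with rational coefficients. The number $e^{1/2}$ is transcendental by Hermite's theorem, so this polynomial is zero. In particular $\det\mathsf Y(0)=0$. On the other hand, $Y_j(0,z)=j\sinh(jz)$, so the entries of $\mathsf Y(0)$ vanish for $s\geq r$ and are equal to $j_r^2$ for $s=r-1$. This matrix is triangular, and
\[
\det\mathsf Y(0)=\prod_{r=1}^mN^2\Big(r-\frac m2\Big)^2\neq0
\]
because $m$ is odd. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-infinite}]
Let $n$ satisfy (i) or (ii). By Lemma~\ref{lem-analytic} and Proposition~\ref{prop-nonzero}, the zeros of $\epsilon\mapsto\gamma_n(\epsilon b)$ form a discrete subset of $I_b$. The union $E_b$ of these sets is countable. If $b$ is not a trigonometric polynomial, infinitely many $n$ satisfy (i). Otherwise its degree is at least $1$, and infinitely many $n$ satisfy (ii). By Theorem~\ref{thm-structure}, each of them gives a different open gap when $\epsilon\notin E_b$.
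\end{proof}

\begin{remark}
As in \cite{LMS24}, the reference depth is $1$. In this section, its value matters only in case (ii), where the proof works for any reference depth $h$ such that $e^h$ is transcendental.
\end{remark}

\section{Gap lengths as coordinates on the bottom}\label{sec:5}

We now compare the whole sequence of gap lengths with the Fourier coefficients of the conformal map. A \emph{weight} is an even function $\omega:\Z\to[1,\infty)$ such that $\omega_{n+m}\leq\omega_n\omega_m$. We set $\|a\|_\omega=\sum_n\omega_n|a_n|$, so that $\|a*a'\|_\omega\leq\|a\|_\omega\|a'\|_\omega$. When $\omega_n=e^{s|n|}$, we write $\|a\|_s$.

Let $\mathcal X$ be the real Banach space of sequences $a\in\ell^1(\Z)$ with $a_0=0$ and $a_{-n}=\overline{a_n}$. Given $h\in[\frac12,2]$ and $a\in\mathcal X$ with $\|a\|_0\leq\frac14$, set
\begin{equation}\label{def-psi}
g(x)=x+\psi(x),\qquad\psi(x)=\sum_{n\neq0}\frac{a_n}{n^2}\,e^{inx}.
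\end{equation}
Then $g$ is a $C^2$ diffeomorphism of $\R$. Whether or not $g$ comes from a bottom, the right-hand side of \eqref{conformal-G} defines a self-adjoint operator $G^a_\theta$ on $L^2_\theta$ with domain $H^1_\theta$. We define $\gamma_n[a]$ from its eigenvalues by \eqref{def-gamma}. Until the end of Section~\ref{sec:adapted}, $C$ denotes absolute constants.

\subsection{A reduction that is uniform in the gap}\label{sec:adapted}

Let $V=G^a_\theta-T_h$. For $j,l\in\theta+\Z$, let $V_{jl}$ be the $j$-th Fourier coefficient of $Ve^{ilx}$. The following lemma is proved in Appendix~\ref{app-B}.

\begin{lemma}\label{lem-matrix}
There are coefficients $c_{jl}(n_1,\dots,n_m)$, independent of $a$, such that
\[
V_{jl}=\sum_{m\geq1}\ \sum_{n_1+\dots+n_m=j-l}c_{jl}(n_1,\dots,n_m)\,a_{n_1}\cdots a_{n_m},\qquad|c_{jl}(n_1,\dots,n_m)|\leq Cm^22^m .
\]
Moreover, $c_{k,-k}(n)=\frac i2\tanh(hk)$ for $k=n/2$.
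\end{lemma}

\begin{proposition}[Adapted Fourier coefficients]\label{prop-adapted}
There is an absolute constant $\delta\in(0,\frac14]$ such that the following holds for each $h\in[\frac12,2]$. There is a map $Z:\{a\in\mathcal X\,;\,\|a\|_0\leq\delta\}\to\mathcal X$, with continuous components $Z_n$, such that
\begin{equation}\label{Z-gap}
\gamma_n[a]=\tanh(hn/2)\,|Z_n(a)|\qquad\text{for all }n\geq1,
\end{equation}
and, for every weight $\omega$,
\begin{equation}\label{Z-est}
\|Z(a)-a\|_\omega\leq\tfrac12\|a\|_\omega\qquad\text{whenever }\|a\|_\omega\leq\delta .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem-matrix}, $|V_{jl}|\leq M_{j-l}$, where $M=C\sum_{m\geq1}m^22^m|a|^{*m}$ and $|a|^{*m}$ is the $m$-fold convolution of $(|a_n|)_n$. If $\|a\|_\omega\leq\frac14$, then $\|M\|_\omega\leq C\|a\|_\omega$. By Young's inequality, $V$ is bounded on $L^2_\theta$, with $\|V\|\leq C\|a\|_0$. The same multilinear bounds show that $V$ depends continuously on $a\in\mathcal X$ in operator norm. We take $\delta$ so small that $\|V\|\leq\frac1{20}$.

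Fix $n\geq1$, and let $k=n/2$, $\theta=\theta_n$ and $J=[\kappa_h(k)-\frac15,\kappa_h(k)+\frac15]$. If $j\in k+\Z$ and $j\neq\pm k$, then $|j|-k$ is a non-zero integer, so
\[
|\kappa_h(j)-\kappa_h(k)|\geq\tanh h>\tfrac25 .
\]
By the min-max principle, the eigenvalues of $G_\theta^a$ in $J$ are exactly $\lambda_{n-1}(\theta)$ and $\lambda_n(\theta)$.

Let $\Pi$ be the orthogonal projector onto the span of $e^{ikx}$ and $e^{-ikx}$. For $\lambda\in J$, the operator $\mathcal R_\lambda=(\lambda-T_h)^{-1}(1-\Pi)$ is diagonal, with entries bounded by $5$. The equation $(T_h+V)u=\lambda u$ is equivalent to
\[
u=\Pi u+\mathcal R_\lambda Vu,\qquad(\lambda-\kappa_h(k))\Pi u=\Pi Vu .
\]
Hence $\lambda\in J$ is an eigenvalue of $G^a_\theta$ if and only if $\lambda-\kappa_h(k)$ is an eigenvalue of
\[
B(\lambda)=\sum_{m\geq0}\Pi V(\mathcal R_\lambda V)^m\Pi=\begin{pmatrix}\alpha(\lambda)&\beta(\lambda)\\[2pt] \overline{\beta(\lambda)}&\alpha(\lambda)\end{pmatrix}.
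\]
The matrix has this form, with $\alpha$ real, because $B(\lambda)$ is self-adjoint and commutes with complex conjugation, which exchanges $e^{ikx}$ and $e^{-ikx}$.

We have $|\alpha|+|\beta|=\|B\|\leq\frac1{15}$ and $\Lambda:=\sup_J\|B'\|\leq C\|a\|_0^2$. Decreasing $\delta$, we may assume $\Lambda\leq\frac14$. The three maps
\[
\lambda\mapsto\kappa_h(k)+\alpha(\lambda)\pm|\beta(\lambda)|,\qquad\lambda\mapsto\kappa_h(k)+\alpha(\lambda)
\]
are then contractions of $J$. Let $\lambda^\pm$ and $\lambda^*$ be their fixed points, and let $\beta^*=\beta(\lambda^*)$. The set of eigenvalues in $J$ is $\{\lambda^-,\lambda^+\}$, so $\gamma_n[a]=|\lambda^+-\lambda^-|$. Subtracting the fixed point equations gives
\[
\big|\lambda^\pm-\lambda^*\mp|\beta^*|\big|\leq2\Lambda|\lambda^\pm-\lambda^*| .
\]
It follows first that $|\lambda^\pm-\lambda^*|\leq2|\beta^*|$, and then that
\begin{equation}\label{gamma-beta}
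\big|\gamma_n[a]-2|\beta^*|\big|\leq8\Lambda|\beta^*| .
\end{equation}

We define
\[
Z_n(a)=\frac{-i\,\gamma_n[a]}{\tanh(hk)}\,\frac{\beta^*}{|\beta^*|}\quad\text{if }\beta^*\neq0,\qquad Z_n(a)=0\quad\text{if }\beta^*=0,
\]
together with $Z_0=0$ and $Z_{-n}=\overline{Z_n}$. The quantities $\lambda^\pm$, $\lambda^*$ and $\beta^*$ are continuous in $a$, and $\gamma_n[a]\leq4|\beta^*|$ by \eqref{gamma-beta}. Hence $Z_n$ is continuous and satisfies \eqref{Z-gap}.

By the series for $B$ and Lemma~\ref{lem-matrix},
\[
\Big|\beta^*-\frac i2\tanh(hk)\,a_n\Big|\leq Q_n,\qquad Q:=C\sum_{m\geq2}m^22^m|a|^{*m}+\sum_{m\geq1}5^mM^{*(m+1)} .
\]
If $\|a\|_\omega\leq\delta$ and $\delta$ is small, then $\|Q\|_\omega\leq C\|a\|_\omega^2$. Using \eqref{gamma-beta} and $\tanh(hk)\geq\tanh\frac14$, we get
\[
|Z_n(a)-a_n|\leq C\big(Q_n+\|a\|_0^2\,|a_n|\big).
\]
Thus $\|Z(a)-a\|_\omega\leq C\|a\|_\omega^2$, which gives \eqref{Z-est} after a last reduction of $\delta$. The choice $\omega=1$ shows that $Z(a)\in\mathcal X$.
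\end{proof}

\subsection{Proof of Theorem~\ref{thm-crest}}

Let $g$ and $h$ be given by Lemma~\ref{lem-conformal} for the bottom $\epsilon b$, and define $a$ by \eqref{def-psi}. Let $d=1-\epsilon b(x_0)$ be the minimal depth.

We first show that $\|a\|_d\leq C_b\epsilon$. The function $W=h^{-1}\Im g-z$ is periodic and harmonic in $\Omega$. It vanishes on the surface and equals $-\epsilon b$ on the bottom. For small $\epsilon$ the domains are uniformly of class $C^3$. The maximum principle and Schauder theory \cite[Theorems~6.6 and~6.14]{GT01} then give
\[
\|W\|_{C^{2,3/4}(\overline\Omega)}\leq C_b\epsilon .
\]
We have $g'=h(1+\partial_zW+i\partial_xW)$, and the mean of $g'$ on the surface is $1$. Hence $h=1+\mathcal O(\epsilon)$, and $g''$ is $\mathcal O(\epsilon)$ in $C^{3/4}(\overline{S_d})$. The Fourier coefficients of $x\mapsto g''(x-id)$ are $-a_ne^{nd}$. By Bernstein's theorem \cite[Section~I.6]{K04}, the $\ell^1$ norm of the Fourier coefficients of a function is controlled by any of its H\"older norms of exponent greater than $\frac12$. This proves $\|a\|_d\leq C_b\epsilon$. We choose $\epsilon_0$ so that $h\in[\frac12,2]$ and $\|a\|_d\leq\delta/8$ for all $\epsilon\in(0,\epsilon_0)$. By \eqref{conformal-G}, $\gamma_n[a]=\gamma_n(\epsilon b)$.

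Assume that only finitely many gaps are open. By \eqref{Z-gap}, $Z(a)$ has finite support, and by \eqref{Z-est}, $\|Z(a)\|_d\leq3\delta/16$. There is therefore $s>d$ such that $\|Z(a)\|_s\leq\delta/4$. For $t\geq1$, consider the weight
\[
\omega^t_n=e^{d|n|}\min\big(t,e^{(s-d)|n|}\big).
\]
The function $\varphi(t)=\|a\|_{\omega^t}$ is finite and continuous, and $\varphi(1)\leq\delta/8$. Whenever $\varphi(t)\leq\delta$, estimate \eqref{Z-est} gives
\[
\varphi(t)\leq2\|Z(a)\|_{\omega^t}\leq\delta/2 .
\]
By continuity, $\varphi(t)\leq\delta/2$ for all $t$. Letting $t\to\infty$, we obtain $\|a\|_s\leq\delta/2$.

The series \eqref{def-psi} thus defines a holomorphic function $\tilde g$ in $\{|z|<s\}$, with $|\tilde g'-1|\leq\frac18$. It coincides with $g$ in the connected set $\Omega\cap\{z>-s\}$. Since $s>d$, we find by continuity that
\[
\Im\tilde g\big(x+i(-1+\epsilon b(x))\big)=-h\qquad\text{for $x$ near }x_0 .
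\]
As $\partial_z\Im\tilde g=\Re\tilde g'>0$, the analytic implicit function theorem shows that $b$ is real-analytic near $x_0$. This contradicts the assumption. \qed

\subsection{Proof of Theorem~\ref{thm-inverse}}

We take $h=1$ and $\delta_s=\frac1{10}\min(\delta,\frac{s-1}2)$. Define $c\in\mathcal X$ by $c_n=\Gamma_{|n|}/\tanh(|n|/2)$ for $n\neq0$. Then $\|c\|_s\leq5\Gamma$. Set
\[
r=10\,\Gamma,\qquad\mathcal B=\{a\in\mathcal X\ ;\ \|a\|_s\leq r\}.
\]
The set $\mathcal B$ is convex, and it is compact in $\mathcal X$ because $s>0$. By \eqref{Z-est}, the map $a\mapsto c+a-Z(a)$ sends $\mathcal B$ into itself. It is continuous, since its components are continuous and, on $\mathcal B$, componentwise convergence implies convergence in $\mathcal X$. By Schauder's fixed point theorem, there is $a\in\mathcal B$ with $Z(a)=c$. By \eqref{Z-gap}, $\gamma_n[a]=\Gamma_n$ for all $n\geq1$.

It remains to show that $a$ comes from a bottom. The function $\psi$ of \eqref{def-psi} is holomorphic in the strip $\{|z|<s\}$, where $|\psi|\leq r$ and $|\psi'|\leq r\leq\frac14$. Note that $1+r<s$. The function $v(x,z)=\Im g(x+iz)$ satisfies
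\[
\partial_zv\geq\tfrac34,\qquad v(x,0)=0,\qquad v(x,-1-r)\leq-1\leq v(x,-1+r).
\]
The level set $\{v=-1\}$ is therefore a graph $z=-1+b(x)$, where $b$ is real-analytic and $2\pi$-periodic, with $|b|\leq r$. The corresponding fluid domain is $\Omega=\{-1<v<0\}$.

The map $g$ is injective, because $\Re g'>0$ in a convex set. It takes every value $w\in S_1$, because $w-\psi(\cdot)$ is a contraction of the closed disc of center $w$ and radius $r$. Thus $g$ maps $\Omega$ conformally onto $S_1$ and has all the properties listed in Lemma~\ref{lem-conformal}. By \eqref{conformal-G}, $G_\theta[b]=G^a_\theta$, and so $\gamma_n(b)=\Gamma_n$ for all $n\geq1$. \qed

\appendix

\section{Proof of Lemma~\ref{lem-global}}\label{app-A}

The function $E_j(x,z)=e^{-ijx}\big(j\cosh(jz)+\lambda\sinh(jz)\big)$ is harmonic and satisfies $\partial_zE_j=\lambda E_j$ on $\{z=0\}$. Its conjugate is $\theta$-periodic, so it can be used as a test function in the variational equation for the harmonic extension $\Phi$ of the eigenfunction. With all integrals taken over one period, this equation and Green's formula give
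\[
\lambda\int_{z=0}\Phi E_j=\int_\Omega\nabla\Phi\cdot\nabla E_j=\lambda\int_{z=0}\Phi E_j+\int_0^{2\pi}F\,\big(\epsilon b'\,\partial_xE_j-\partial_zE_j\big)_{\vert z=-1+\epsilon b}\dd x .
\]
Hence the last integral vanishes. Since $\partial_xE_j=-ie^{-ijx}\partial_zY_j$ and $\partial_zE_j=je^{-ijx}Y_j$, we have
\[
\big(\epsilon b'\,\partial_xE_j-\partial_zE_j\big)_{\vert z=-1+\epsilon b}=-i\,\partial_x\Big[e^{-ijx}\,Y_j\big(\lambda,-1+\epsilon b(x)\big)\Big],
\]
which gives \eqref{global}. \qed

\section{Proof of Lemma~\ref{lem-matrix}}\label{app-B}

For $\Re t>0$, let $L(t)=\frac1\pi\log\coth\big(\frac{\pi t}{4h}\big)=\frac2\pi\sum_{m\ \mathrm{odd}}\frac1m e^{-m\pi t/(2h)}$. Integrating term by term and using the partial fraction expansion of $\tanh$, we get
\begin{equation}\label{FT-L}
\int_\R L(|t|)\,e^{-i\eta t}\dd t=\frac{\tanh(h\eta)}\eta,\qquad\eta\in\R .
\end{equation}
Thus $T_hu=-\big(L(|\cdot|)*u'\big)'$. After a change of variable, \eqref{conformal-G} becomes
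\[
G^a_\theta\xi(x)=-\partial_x\int_\R L\big(|g(x)-g(x-t)|\big)\,\xi'(x-t)\dd t .
\]
We write $g(x)-g(x-t)=t\,(1+P(x,t))$, where
\begin{equation}\label{def-P}
P(x,t)=\int_0^1\psi'(x-\tau t)\dd\tau=\sum_{n\neq0}\frac{ia_n}n\,e^{inx}\int_0^1e^{-in\tau t}\dd\tau .
\end{equation}
The moduli of the terms of this series have sum at most $\|a\|_0\leq\frac14$. The matrix of $G^a_\theta$ is
\begin{equation}\label{matrix-G}
(G^a_\theta)_{jl}=\frac{jl}{2\pi}\int_0^{2\pi}\!\!\int_\R L\big(|t|(1+P(x,t))\big)\,e^{i(l-j)x}\,e^{-ilt}\dd t\dd x .
\end{equation}

For complex $P$ with $|P|<1$, expand $L(|t|(1+P))=\sum_{m\geq0}L_m(t)P^m$. By Cauchy's estimates,
\[
|L_m(t)|\leq2^m\sup_{|P|=1/2}\big|L(|t|(1+P))\big| .
\]
The supremum is integrable in $t$, since it has a logarithmic singularity at $0$ and decays exponentially. By \eqref{FT-L} and scaling, the Fourier transforms $\ell_m(\eta)=\int_\R L_m(t)e^{-i\eta t}\dd t$ are the Taylor coefficients in
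\[
\frac1\eta\tanh\Big(\frac{h\eta}{1+P}\Big)=\sum_{m\geq0}\ell_m(\eta)P^m .
\]
For $|P|\leq\frac12$ we have $\Re\frac1{1+P}\geq\frac23$ and $\big|\frac1{1+P}\big|\leq2$. Uniformly for such $P$ and for $h\in[\frac12,2]$, the left-hand side is therefore bounded when $|\eta|\leq1$, and equal to $1/|\eta|+\mathcal O(e^{-|\eta|/2})$ when $|\eta|\geq1$. Since $1/|\eta|$ does not depend on $P$, Cauchy's estimates give
\begin{equation}\label{bound-ell}
|\ell_m(\eta)|\leq C2^me^{-|\eta|/2}\qquad\text{for }m\geq1 .
\end{equation}

We insert the expansion of $L$ and \eqref{def-P} in \eqref{matrix-G}. All sums and integrals converge absolutely. The term $m=0$ is the matrix of $T_h$. The other terms have the form stated in the lemma, with
\[
c_{jl}(n_1,\dots,n_m)=\frac{i^m\,jl}{n_1\cdots n_m}\int_{[0,1]^m}\ell_m(l+\tau_1n_1+\dots+\tau_mn_m)\dd\tau,
\]
where the $n_r$ are non-zero and $n_1+\dots+n_m=j-l$.

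Let $\nu=\max_r|n_r|$ and $\eta=l+\sum_r\tau_rn_r$. Then $|l-\eta|\leq m\nu$ and $|j-\eta|\leq m\nu$, so
\[
|jl|\leq m^2\nu^2(1+|\eta|)^2 .
\]
We also have $|n_1\cdots n_m|\geq\nu$. We integrate first with respect to a variable $\tau_r$ for which $|n_r|=\nu$, taking $\eta$ as the new variable. This produces a second factor $1/\nu$, and by \eqref{bound-ell},
\[
|c_{jl}(n_1,\dots,n_m)|\leq m^2\int_\R(1+|\eta|)^2\,|\ell_m(\eta)|\dd\eta\leq Cm^22^m .
\]
Finally, $\ell_1(\eta)=-h/\cosh^2(h\eta)$. For $n=2k$, this gives
\[
c_{k,-k}(n)=\frac{-ik^2}{(2k)^2}\int_{-k}^k\ell_1(\eta)\dd\eta=\frac i2\tanh(hk),
\]
which completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{AFM06} M.~J. Ablowitz, A.~S. Fokas and Z.~H. Musslimani, \emph{On a new non-local formulation of water waves}, J. Fluid Mech. \textbf{562} (2006), 313--343.

\bibitem{CNR13} V. Chiad\`o Piat, S.~A. Nazarov and K. Ruotsalainen, \emph{Spectral gaps for water waves above a corrugated bottom}, Proc. R. Soc. A \textbf{469} (2013), 20120545.

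\bibitem{CGLS18} W. Craig, M. Gazeau, C. Lacave and C. Sulem, \emph{Bloch theory and spectral gaps for linearized water waves}, SIAM J. Math. Anal. \textbf{50} (2018); arXiv:1706.07417.

\bibitem{GT84} J. Garnett and E. Trubowitz, \emph{Gaps and bands of one dimensional periodic Schr\"odinger operators}, Comment. Math. Helv. \textbf{59} (1984), 258--312.

\bibitem{GT01} D. Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{KM01} T. Kappeler and B. Mityagin, \emph{Estimates for periodic and Dirichlet eigenvalues of the Schr\"odinger operator}, SIAM J. Math. Anal. \textbf{33} (2001), 113--152.

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, second edition, Springer, 1976.

\bibitem{K04} Y. Katznelson, \emph{An Introduction to Harmonic Analysis}, third edition, Cambridge University Press, 2004.

\bibitem{K16} P. Kuchment, \emph{An overview of periodic elliptic operators}, Bull. Amer. Math. Soc. \textbf{53} (2016), 343--414.

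\bibitem{KP07} P. Kuchment and Y. Pinchover, \emph{Liouville theorems and spectral edge behavior on abelian coverings of compact manifolds}, Trans. Amer. Math. Soc. \textbf{359} (2007), 5777--5815.

\bibitem{KMV02} N. Kuznetsov, V. Maz'ya and B. Vainberg, \emph{Linear Water Waves: A Mathematical Approach}, Cambridge University Press, 2002.

\bibitem{LMS24} C. Lacave, M. M\'enard and C. Sulem, \emph{Bloch-Floquet band gaps for water waves over a periodic bottom}, EMS Surv. Math. Sci.; arXiv:2403.00114.

\bibitem{NT20} S.~A. Nazarov and J. Taskinen, \emph{Band-gap structure of the spectrum of the water-wave problem in a shallow canal with a periodic family of deep pools}, arXiv:2008.13552.

\bibitem{P11} J. P\"oschel, \emph{Hill's potentials in weighted Sobolev spaces and their spectral gaps}, Math. Ann. \textbf{349} (2011), 433--458; arXiv:0908.0491.

\bibitem{RS78} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, 1978.

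\bibitem{S05} R.~G. Shterenberg, \emph{Schr\"odinger operator in a periodic waveguide on the plane and quasi-conformal mappings}, J. Math. Sci. (N.Y.) \textbf{127} (2005), 1936--1956.

\bibitem{S76} B. Simon, \emph{On the genericity of nonvanishing instability intervals in Hill's equation}, Ann. Inst. H. Poincar\'e Sect. A \textbf{24} (1976), 91--93.

\bibitem{SS03} T.~A. Suslina and R.~G. Shterenberg, \emph{Absolute continuity of the spectrum of the magnetic Schr\"odinger operator with a metric in a two-dimensional periodic waveguide}, St. Petersburg Math. J. \textbf{14} (2003), 305--343.

\bibitem{YH12} J. Yu and L.~N. Howard, \emph{Exact Floquet theory for waves over arbitrary periodic topographies}, J. Fluid Mech. \textbf{712} (2012), 451--470.

\end{thebibliography}

\end{document}
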